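\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\RRR}{\mathcal{R}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title[Stanley--Reisner models by truncation]
{Stanley--Reisner models of generalized coinvariant algebras for $G(r,1,n)$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G_n=G(r,1,n)$ and let $0\le k\le n$. Kroes proved that the generalized coinvariant algebras $R_{n,k}$ and $S_{n,k}$ of Haglund--Rhoades--Shimozono and Chan--Rhoades are isomorphic, as $G_n$-modules, to quotients of the Stanley--Reisner ring of the Boolean algebra. We give a short proof that assumes nothing about the structure of these algebras. The main point is that the ideal generated by the top $k$ elementary symmetric polynomials in $x_1^r,\ldots,x_n^r$ is closed under deleting all terms with an exponent of at least $m$, provided $m\ge kr$. This can be checked one variable at a time.
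\end{abstract}

\maketitle

\section{Introduction}
\label{Introduction}

This paper compares two generalizations of the coinvariant algebra of $G_n=G(r,1,n)$, the group of $n\times n$ monomial matrices whose nonzero entries are $r$-th roots of unity. Here $r,n\ge1$. The group acts on $P=\CC[x_1,\ldots,x_n]$ by linear substitutions. Writing $x_S=\prod_{i\in S}x_i$ for $S\subseteq[n]=\{1,\ldots,n\}$, the classical coinvariant algebra is the quotient of $P$ by the invariants
\[
e_j=\sum_{|S|=j}x_S^r\qquad(1\le j\le n).
\]

For $r=1$, Garsia \cite{G} and Garsia and Stanton \cite{GS} studied this quotient by means of the \emph{Stanley--Reisner ring} of the Boolean algebra,
\[
B=\CC[\,y_S:\emptyset\ne S\subseteq[n]\,]\big/\langle y_Sy_T: S\not\subseteq T,\ T\not\subseteq S\rangle.
\]
We grade $B$ by $\deg y_S=|S|$. The group $G_n$ acts on $B$ by algebra automorphisms, with $g\cdot y_S=\alpha y_T$ whenever $g\cdot x_S=\alpha x_T$. The counterpart of $e_j$ in $B$ is the invariant
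\[
\theta_j=\sum_{|S|=j}y_S^r.
\]

Haglund, Rhoades and Shimozono \cite{HRS} (for $r=1$) and Chan and Rhoades \cite{CR} (for $r>1$) introduced coinvariant algebras depending on a further parameter $k$. Kroes \cite{K} defined the corresponding quotients of $B$. One definition covers all of these rings.

\begin{definition}
\label{rings}
Fix integers $0\le k\le n$ and $m\ge0$, and put $K=\{n-k+1,\ldots,n\}$. Define ideals
\begin{align*}
E&=\langle e_j:j\in K\rangle\subseteq P, & M&=\langle x_1^m,\ldots,x_n^m\rangle\subseteq P,\\
\Theta&=\langle\theta_j:j\in K\rangle\subseteq B, & \MMM&=\langle y_{S_1}\cdots y_{S_m}:S_1\subseteq\cdots\subseteq S_m\rangle\subseteq B.
\end{align*}
The quotients $P/(E+M)$ and $B/(\Theta+\MMM)$ are called $R_{n,k}$ and $\RRR_{n,k}$ when $m=kr+1$. They are called $S_{n,k}$ and $\SSS_{n,k}$ when $m=kr$.
\end{definition}

The main theorem of \cite{K} states that
\[
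\RRR_{n,k}\cong R_{n,k}\qquad\text{and}\qquad\SSS_{n,k}\cong S_{n,k}
\]
as $G_n$-modules. The proof there begins with a basis of $B/\Theta$ and then takes three further steps. First, the resulting bases of $\SSS_{n,k}$ and $\RRR_{n,k}$ are indexed by colored ordered set partitions and by faces of a Coxeter complex, which matches them with the bases of $S_{n,k}$ and $R_{n,k}$ found in \cite{HRS,CR}. Second, the initial ideals on the Stanley--Reisner side are determined, with seven families of generators. Third, a rewriting procedure is run on both sides in parallel. The basis theorems of \cite{HRS,CR}, and hence the dimension computations behind them, are an input to this argument.

We will prove that $B/(\Theta+\MMM)\cong P/(E+M)$ as graded $G_n$-modules for every $m\ge kr$. We keep the basis of $B/\Theta$, for which we include a short proof. The three further steps and the input from \cite{HRS,CR} are replaced by the inequality $|S\cap T|\le\min(|S|,|T|)$ and the fact that $x^r-t$ divides $x^{kr}-t^k$. The only outside result we use is Maschke's theorem. The bases of $R_{n,k}$ and $S_{n,k}$ come out as a corollary.

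The comparison of $P/E$ with $B/\Theta$ follows known lines. Viewing $B$ as a degeneration of $P$ goes back to Garsia \cite{G}. Blum-Smith and Marques \cite{BM} develop this view for boolean complexes, and their equivariant isomorphism for a simplex gives $P/E\cong B/\Theta$ when $r=1$. The difficulty is to add the powers $x_i^m$, after which the generators no longer form a regular sequence. Besides \cite{K}, the closest work on this is by Meyer \cite{M}, who extends the descent representations of Adin, Brenti and Roichman \cite{ABR} to $S_{n,k}$ by working in the span of the monomials with bounded exponents. He too relies on the basis theorems of \cite{HRS,CR}. Our replacement for those theorems is Lemma \ref{truncation}, whose direct proof we have not seen elsewhere.

Section \ref{Background} recalls the transfer map and two standard facts about top forms. Section \ref{Ideals} compares $E$ with $\Theta$. Section \ref{Truncation} adds $M$ and $\MMM$ and proves the theorem. Section \ref{Conclusion} discusses the hypothesis on $m$.

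\section{Background}
\label{Background}

\subsection{The transfer map}
Let $\NN=\{0,1,2,\ldots\}$ and let $\one_S\in\NN^n$ be the indicator vector of $S$. A \emph{multichain} is a list of pairwise comparable nonempty subsets of $[n]$, taken up to order. The product $y_{S_1}\cdots y_{S_p}$ vanishes in $B$ unless $S_1,\ldots,S_p$ is a multichain, and the products over multichains form a basis of $B$.

Each $a\in\NN^n$ equals $\one_{S_1}+\cdots+\one_{S_p}$ for exactly one multichain. It consists of the \emph{level sets} $\{i:a_i\ge l\}$ for $1\le l\le p=\max a$. We write $y^a=y_{S_1}\cdots y_{S_p}$ and $x^a=x_1^{a_1}\cdots x_n^{a_n}=x_{S_1}\cdots x_{S_p}$. Garsia's \emph{transfer map} is the linear bijection
\[
\varphi:B\to P,\qquad y^a\mapsto x^a.
\]
It preserves degree, and it commutes with $G_n$ because permutations carry multichains to multichains. Since $y^a$ has $\max a$ factors, we have
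\begin{equation}
\label{MM}
\varphi(\MMM)=\spn\{x^a:\max a\ge m\}=M.
\end{equation}

\subsection{Top forms}
Give the monomial $x^a$ the \emph{weight} $a_1^2+\cdots+a_n^2$. The \emph{top form} $\tau(f)$ of $f\in P$ is the sum of its terms of largest weight, and $\tau(0)=0$. For a subspace $V\subseteq P$ put $\tau(V)=\spn\{\tau(f):f\in V\}$. The words ``degree'' and ``graded'' always refer to the usual grading of $P$.

\begin{lemma}
\label{topforms}
\leavevmode
\begin{itemize}
\item[1.] If $V\subseteq P$ is a graded $G_n$-submodule, then so is $\tau(V)$, and $P/V\cong P/\tau(V)$ as graded $G_n$-modules.
\item[2.] If polynomials $f_i$ have linearly independent top forms, then they are linearly independent and $\tau(\spn\{f_i\})=\spn\{\tau(f_i)\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $W_w$ and $W_{<w}$ be the spans of the monomials of weight $w$ and of weight less than $w$. These are graded $G_n$-submodules. The images of the $W_{<w}$ filter $P/V$, with successive quotients $W_w/(W_w\cap(V+W_{<w}))$. The nonzero elements of $W_w\cap(V+W_{<w})$ are the top forms of weight $w$ of elements of $V$. Hence the direct sum of the successive quotients is $P/\tau(V)$. In each degree the filtration is finite and splits by Maschke's theorem, which proves part 1.

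For part 2, take a finite nonempty sum $\sum c_if_i$ with all $c_i\ne0$. The sum of those $c_i\tau(f_i)$ that have the largest weight is nonzero, so it is the top form of $\sum c_if_i$. Both claims follow.
\end{proof}

\section{The ideals $E$ and $\Theta$}
\label{Ideals}

In this section we show that $\tau(E)=\varphi(\Theta)$. For $d\in\NN^K$ we write $\theta^d=\prod_{j\in K}\theta_j^{d_j}$ and $e^d=\prod_{j\in K}e_j^{d_j}$.

\subsection{A basis for $B$}
We will sort the entries of an exponent vector, using a small perturbation to break ties in favor of the smaller index.

\begin{definition}
For $a\in\NN^n$ put $\hat a_i=a_i+10^{-i}$, and let $\sigma$ be the permutation with $\hat a_{\sigma_1}>\cdots>\hat a_{\sigma_n}$. Set $T_j(a)=\{\sigma_1,\ldots,\sigma_j\}$. The \emph{gaps} of $a$ are the positive non-integers
\[
\gamma_j(a)=\hat a_{\sigma_j}-\hat a_{\sigma_{j+1}}\quad(j<n),\qquad \gamma_n(a)=\hat a_{\sigma_n}.
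\]
We call $a$ \emph{reduced} if $\gamma_j(a)<r$ for all $j\in K$.
\end{definition}

For example, let $n=3$ and $k=r=2$, so that $K=\{2,3\}$. The vector $a=(2,0,5)$ has $\sigma=312$ and gaps $2.901$, $2.09$, $0.01$. Its second gap is too large. Subtracting $2\cdot\one_{\{1,3\}}$ gives the reduced vector $b=(0,0,3)$, and $a$ reappears as the lexicographically largest exponent in
\[
y^b\theta_2=y^{(2,0,5)}+y^{(0,2,5)}.
\]

The next lemma is the basis of \cite[Section 3.1]{K} in different notation; the approach by triangularity is credited there to Jia Huang. The decomposition of exponent vectors is the usual one from the theory of descent monomials \cite{G,A,ABR,BB}.

\begin{lemma}
\label{basis}
The elements $y^b\theta^d$, with $b$ reduced and $d\in\NN^K$, form a basis of $B$.
\end{lemma}

\begin{proof}
Put $b*d=b+r\sum_{j\in K}d_j\one_{T_j(b)}$. If $c$ is an integer with $\gamma_j(a)+c>0$, then $a+c\one_{T_j(a)}$ lies in $\NN^n$ and has the same permutation and the same gaps as $a$, except that $c$ is added to the $j$-th gap. Hence each $a\in\NN^n$ equals $b*d$ for exactly one pair with $b$ reduced, namely
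\[
d_j=\lfloor\gamma_j(a)/r\rfloor,\qquad b=a-r\sum_{j\in K}d_j\one_{T_j(a)}.
\]

Now expand $y^b\theta^d$ by choosing a summand $y_U^r$ from each factor $\theta_j$. A nonzero term equals $y^{b+r\sum\one_U}$, and each $U$ in it is comparable to every level set of $b$. This forces $b_i\ge b_{i'}$ whenever $i\in U$ and $i'\notin U$. Among the $j$-element sets with this property, $T_j(b)$ has the lexicographically largest indicator vector. Choosing $U=T_j(b)$ in every factor $\theta_j$ does give a multichain. Since lexicographic order respects addition,
\[
y^b\theta^d=y^{b*d}+(\text{terms $y^a$ of the same degree with $a<_{\mathrm{lex}}b*d$}).
\]
So in each degree our elements are unitriangular with respect to the basis $\{y^a\}$.
\end{proof}

\subsection{The top forms of $E$}
In the example above, $x^be_2=x^{(2,0,5)}+x^{(0,2,5)}+x^{(2,2,3)}$. The three weights are $29$, $29$ and $17$, so the top form is $\varphi(y^b\theta_2)$. The same happens in general.

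\begin{lemma}
\label{topE}
We have $\tau(E)=\varphi(\Theta)$.
\end{lemma}

\begin{proof}
Let $b$ be reduced and $d\in\NN^K$. Write $x^b$ and $y^b$ as products over the level sets of $b$, and expand $x^be^d$ and $y^b\theta^d$. Their terms $x_{S_1}\cdots x_{S_p}$ and $y_{S_1}\cdots y_{S_p}$ are indexed by the same lists of sets, and the sizes $|S_1|,\ldots,|S_p|$ do not depend on the term. The weight of $x_{S_1}\cdots x_{S_p}$ is
\[
\|\one_{S_1}+\cdots+\one_{S_p}\|^2=\sum_{l,l'}|S_l\cap S_{l'}|\le\sum_{l,l'}\min(|S_l|,|S_{l'}|).
\]
Equality holds exactly for multichains, that is, for the terms that survive in $B$. Since $y^b\theta^d\ne0$, we get
\[
\tau(x^be^d)=\varphi(y^b\theta^d).
\]

By Lemmas \ref{basis} and \ref{topforms}(2), the $x^be^d$ are linearly independent. Counting in each degree shows that they form a basis of $P$. For $j\in K$, multiplying a basis element by $e_j$ just raises $d_j$ by one, so $E$ is spanned by the $x^be^d$ with $d\ne0$. In the same way $\Theta$ is spanned by the $y^b\theta^d$ with $d\ne0$. A second application of Lemma \ref{topforms}(2) finishes the proof.
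\end{proof}

\section{A truncation of $E$}
\label{Truncation}

We are ready for the main result.

\begin{theorem}
\label{main}
If $m\ge kr$, then
\begin{equation}
\label{identity}
\tau(E+M)=\varphi(\Theta+\MMM),
\end{equation}
and $B/(\Theta+\MMM)\cong P/(E+M)$ as graded $G_n$-modules. In particular, $\RRR_{n,k}\cong R_{n,k}$ and $\SSS_{n,k}\cong S_{n,k}$ for all $r,n\ge1$ and $0\le k\le n$.
\end{theorem}

What has to be ruled out is that cancellation between an element of $E$ and an element of $M$ produces a new top form. Let $\pi:P\to P$ be the \emph{truncation}, the linear map that kills the monomials in $M$ and fixes all other monomials.

\begin{lemma}
\label{truncation}
If $m\ge kr$, then $\pi(E)\subseteq E$.
\end{lemma}

For instance, when $r=1$ and $n=k=m=3$ we have $\pi(x_1^2e_1)=x_1^2x_2+x_1^2x_3=x_1e_2-e_3$.

\begin{proof}
If $k=0$ then $E=0$, so let $k\ge1$. We work in the ring $P[t]/\langle t^k\rangle$, where $\pi$ acts on the coefficients of $1,t,\ldots,t^{k-1}$. In this ring
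\[
Q:=\prod_{i=1}^n(x_i^r-t)=\sum_{j\in K}(-t)^{n-j}e_j,
\]
so every multiple of $Q$ has its coefficients in $E$. Also, $x_i^r-t$ divides $x_i^{kr}-t^k=x_i^{kr}$, and therefore it divides $x_i^m$.

Fix $a\in\NN^n$ and put $f_i=x_i^{a_i}(x_i^r-t)$. Then $\pi(f_i)$ differs from $f_i$ by a multiple of $x_i^m$, so $\pi(f_i)$ is still a multiple of $x_i^r-t$. Because the $f_i$ involve different $x$-variables,
\[
\pi(x^aQ)=\pi(f_1\cdots f_n)=\pi(f_1)\cdots\pi(f_n).
\]
This is a multiple of $Q$, so its coefficients $\pm\pi(x^ae_j)$, $j\in K$, lie in $E$. The products $x^ae_j$ span $E$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We claim that $\tau(E+M)=\tau(E)+M$. The inclusion $\supseteq$ holds because $M$ is spanned by monomials. Conversely, let $f\in E+M$ with $\tau(f)\notin M$. Some term of $\tau(f)$ survives truncation, so
\[
\tau(\pi(f))=\pi(\tau(f))\equiv\tau(f)\pmod M.
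\]
Since $\pi(M)=0$, Lemma \ref{truncation} gives $\pi(f)\in E$. Thus $\tau(f)\in\tau(E)+M$, proving the claim.

Together with Lemma \ref{topE} and \eqref{MM}, the claim gives \eqref{identity}. By Lemma \ref{topforms}(1),
\[
P/(E+M)\cong P/\tau(E+M)=P/\varphi(\Theta+\MMM)\cong B/(\Theta+\MMM).\qedhere
\]
\end{proof}

The proof is now complete. We add two by-products, which recover results that were steps in the original argument.

\begin{corollary}
\label{bases}
Let $m\ge kr$, and let $b$ run over the reduced vectors with $\max b<m$. Then the $y^b$ descend to a basis of $B/(\Theta+\MMM)$, and the $x^b$ descend to a basis of $P/(E+M)$.
\end{corollary}

\begin{proof}
All terms of a basis element $y^b\theta^d$ from Lemma \ref{basis} have the same number of factors. Hence $\Theta+\MMM$ is spanned by the basis elements with $d\ne0$ or $\max b\ge m$, which gives the first claim. If a nonzero combination of the stated $x^b$ lay in $E+M$, its top form would contradict the first claim, by \eqref{identity}. The two quotients have the same finite dimension, so the second claim follows.
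\end{proof}

For $m=kr$ and $m=kr+1$ these are the Garsia--Stanton type bases of \cite{HRS,CR,K}.

\begin{remark}
Kroes also matches the two modules one partition at a time. For a partition $\lambda$, let $P_\lambda$ be the span of the $x^a$ for which $a$ sorts to $\lambda$. Let $P_{\lhd\lambda}$ be the sum of the $P_\nu$ with $\nu$ strictly below $\lambda$ in dominance order. For $m\ge kr$ we have
\[
P_\lambda\cap(E+M+P_{\lhd\lambda})=P_\lambda\cap\varphi(\Theta+\MMM).
\]
The inclusion $\subseteq$ follows from \eqref{identity}, as weight is strictly increasing in dominance order. The right side is spanned by monomials of $M$ and by elements $\varphi(y^b\theta^d)\in P_\lambda$ with $d\ne0$. Such an element is congruent to $x^be^d\in E$ modulo $P_{\lhd\lambda}$, because in the proof of Lemma \ref{topE} any $q$ entries of $\sum_l\one_{S_l}$ add up to at most $\sum_l\min(q,|S_l|)=\lambda_1+\cdots+\lambda_q$. This proves $\supseteq$. Thus $\varphi$ identifies the image of $\varphi^{-1}(P_\lambda)$ in $B/(\Theta+\MMM)$ with the subquotient at $\lambda$ of the dominance filtration of $P/(E+M)$. In \cite{K} these pieces are indexed by the conjugate of $\lambda$.
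\end{remark}

\section{Conclusion}
\label{Conclusion}

We have seen that, under the transfer map, the ideals of $B$ defining $\RRR_{n,k}$ and $\SSS_{n,k}$ are exactly the spaces of top forms of the ideals defining $R_{n,k}$ and $S_{n,k}$. The proof of \eqref{identity} does not involve the group and works over any field.

The hypothesis $m\ge kr$ was used only in Lemma \ref{truncation}, and it cannot be dropped. Take $r=1$, $n=k=3$ and $m=2$. Then $B/(\Theta+\MMM)$ is spanned by $1$ and seven variables, subject to three independent linear relations, so it has dimension $5$. On the other hand, the $x_i^2$ and $x_ie_1$ span all quadratic forms, so $P/(E+M)$ has dimension $3$. We leave the following question open.

\begin{problem}
For $m<kr$, describe the subspace $\varphi^{-1}(\tau(E+M))$ of $B$. Which relations does it contain beyond $\Theta+\MMM$?
\end{problem}

\end{document}
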